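\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bb}{\mathbf b}
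\newcommand{\rc}{\mathsf r}
\newcommand{\sn}{\mathsf n}
\newcommand{\sL}{\mathsf L}
\newcommand{\sZ}{\mathsf Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\title[Gutzwiller's formula with glancing orbits]{Gutzwiller's formula for conormal potentials,\\ with glancing orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wunsch, Yang and Zou proved a Gutzwiller trace formula for potentials with a jump in a derivative of order at least two across a hypersurface, under several auxiliary assumptions on the classical flow. We prove the formula for singularities of every real order $\alpha>1$, assuming only that the closed orbits can be linearized and are nondegenerate. The orbits may be tangent to the hypersurface, and for $\alpha>2$ they may lie in it. For $\alpha=2$, an example shows that the formula can fail for orbits lying in the hypersurface.
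\end{abstract}

\maketitle

\section{Introduction}

Let $P=-h^2\Delta_g+V$ have eigenvalues $E_{j,h}$, and let $\chi,\hat\rho\in\Cc(\RR)$. For smooth $V$, Gutzwiller's formula \cite{Gu,Me,CRR} describes
\[
g_\rho(E,h)=\sum_j\chi(E_{j,h})\,\rho\Big(\frac{E-E_{j,h}}h\Big)
=\frac1{2\pi}\int\hat\rho(t)e^{iEt/h}\Tr\big(\chi(P)e^{-itP/h}\big)\,dt
\]
as $h\to0$ by a sum over the closed orbits of $p=|\xi|_g^2+V$.

If $V$ is singular along a hypersurface $Y$, orbits that reflect from $Y$ contribute too. Wunsch, Yang and Zou \cite{WYZ} computed their contribution when a normal derivative of $V$ of order $k_0\ge2$ jumps across $Y$. Besides nondegeneracy, they assume that every trajectory, closed or not, has finite order contact with $Y$. They also assume that the closed orbits are iterates of simple ones, do not meet each other, and have no self-conjugate points. They suggest that these assumptions are technical. Their parametrix at $Y$ is constructed for transversal incidence.

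\emph{Our main result} is that the formula holds under nondegeneracy alone, for a singularity of any real order $\alpha>1$, provided that the Jacobi equation along the closed orbits makes sense. This proviso is empty for $k_0\ge3$. For $k_0=2$ it says that the closed orbits in question spend zero time on $Y$. In particular, we compute the contribution of glancing orbits.

Here is the precise setting. Let $(X,g)$ be a compact Riemannian manifold of dimension $n$ without boundary, and let $Y$ be a compact embedded hypersurface. (If $X$ is only complete and $V\to+\infty$, Agmon estimates reduce everything to this case modulo $O(h^\infty)$.) The real potential $V$ is smooth off $Y$. In Fermi coordinates $x=(x_1,x')$ near $Y=\{x_1=0\}$ we assume
\begin{equation}\label{V}
V=V_0+V_+\,(x_1)_+^\alpha+V_-\,(x_1)_-^\alpha,\qquad V_0,V_\pm\in C^\infty,\quad \alpha>1,
\end{equation}
where $s_\pm=\max(\pm s,0)$. Thus $p=\xi_1^2+q(x,\xi')$ near $Y$. The Hamilton field $H_p$ is continuous, but for $\alpha<2$ its integral curves need not be unique. We assume $dp\ne0$ on $\Sigma_E=\{p=E\}$ for the energies considered.

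\begin{definition}
A \emph{closed branching orbit} of period $T>0$ is a $T$-periodic curve $\gamma$ in some $\Sigma_E$ that solves $\dot\gamma=H_p$ except at finitely many times per period. At each of these times, the \emph{reflections}, it lies over $Y$ and $\xi_1\neq0$ changes to $-\xi_1$. We write $N_\gamma$ for the number of reflections per period, $T_\gamma=T$, and $T_\gamma^\sharp$ for the least period.
\end{definition}

A contact with $Y$ is \emph{transversal} if $\xi_1\ne0$ and \emph{glancing} otherwise. At a reflection, orient $x_1$ so that the incoming momentum $\xi_1$ is positive, and set
\begin{equation}\label{rc}
\rc=\Gamma(\alpha+1)\,\frac{e^{i\pi\alpha/2}V_+-e^{-i\pi\alpha/2}V_-}{(2\xi_1)^{\alpha+2}}.
\end{equation}
For $\alpha=k_0$ the numerator, with the factor $\Gamma(\alpha+1)$, is $i^{k_0}$ times the jump of $\pa_{x_1}^{k_0}V$. So $\rc$ is then the coefficient in \cite{WYZ}.

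We first state the Poisson relation. It needs no hypothesis on contacts, and the arbitrarily small loss in the exponent of \cite{WYZ} is absent.

\begin{theorem}\label{thm:poisson}
Suppose that $T>0$ is not the period of a closed branching orbit with energy in $\supp\chi$ and at most $N$ reflections. Then, uniformly for $t$ near $T$,
\[
\Tr\big(\chi(P)e^{-itP/h}\big)=O(h^{(N+1)\alpha-n}).
\]
\end{theorem}

\begin{definition}
Let $d(t)$ be the distance to $Y$ of the base point of $\gamma(t)$. The orbit $\gamma$ is \emph{linearizable} if $\alpha>2$, or if $\alpha\le2$, $d>0$ almost everywhere, and $\int_0^Td(t)^{\alpha-2}\,dt<\infty$.
\end{definition}

This condition makes $\nabla^2V$ defined almost everywhere and integrable along $\gamma$. For $\alpha<2$ it holds exactly when each glancing contact of $\gamma$ has a finite order $m$ with $\alpha>2-1/m$ (Lemma~\ref{lem:contact}). A linearizable orbit has a linearized Poincar\'e map $\cP_\gamma$ and a Morse index $\sigma_\gamma$, defined in Section~\ref{sec:poincare}. It is \emph{nondegenerate} if $\det(I-\cP_\gamma)\ne0$.

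\begin{theorem}\label{thm:trace}
Let $\hat\rho\in\Cc((0,\infty))$ and let $N\ge0$ be an integer. Consider the closed branching orbits of energy $E$ with period in $\supp\hat\rho$. Suppose that none has fewer than $N$ reflections, and that those with at most $N+n/\alpha$ reflections are linearizable and nondegenerate. Then, up to translation in time, finitely many have exactly $N$ reflections, and
\[
g_\rho(E,h)=\frac{h^{\alpha N}\chi(E)}{2\pi}\sum_{N_\gamma=N}
\hat\rho(T_\gamma)\,e^{\frac ih\oint_\gamma\xi\,dx}\,
\frac{i^{-\sigma_\gamma}\,T_\gamma^\sharp}{|\det(I-\cP_\gamma)|^{1/2}}\prod_{j=1}^N\rc_j+o(h^{\alpha N}).
\]
Here $\rc_j$ is the value of \eqref{rc} at the $j$th reflection of $\gamma$.
\end{theorem}

The phase $\oint_\gamma\xi\,dx$ is written $ET+S_\gamma$ in \cite{WYZ}. Since finite order contact implies linearizability when $\alpha\geq2$, Theorem~\ref{thm:trace} contains the leading asymptotics found there. For $k_0=2$ the contact hypothesis cannot simply be deleted.

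\begin{proposition}\label{prop:example}
There are a potential with $\alpha=2$ on a flat cylinder, an energy $E$ and a period $T$ with the following properties. The only closed branching orbits in $\Sigma_E$ with period near $T$ are the two orientations of $Y$, which are exchanged by a symmetry. If $\hat\rho$ is supported near $T$ and $\chi=1$ near $E$, then
\[
g_\rho(E,h)=2\cdot\frac T{2\pi}\,\hat\rho(T)\,e^{\frac ih\oint\xi\,dx}\,\sZ+o(1),
\]
where the constant $\sZ$ is not of the form $i^{-\sigma}c$ with $\sigma\in\ZZ$ and $c>0$.
\end{proposition}

We obtain only the leading term of the trace. We do not treat $\alpha\le1$, or compute the contribution of a general orbit that is not linearizable.

\section*{Related work}

The closest result is \cite{WYZ}. It rests on the propagation theorems of Gannot--Wunsch \cite{GW} and the index theory of \cite{WYZ2}. Our proofs do not use these results. Galkowski--Wunsch \cite{GaW} studied the flow and defect measures at transversal and simply tangent contacts in lower regularity. In one dimension, reflection coefficients were computed by Berry \cite{Be}, and for fractional orders in \cite{GW,DL}; Zou \cite{Zo} studied the spectrum of piecewise quadratic potentials. For billiards, the physics literature predicts that tangency changes the leading term of the trace \cite{PSSU}. Theorem~\ref{thm:trace} shows that a simple tangency has no such effect here if $\alpha>3/2$.

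We compute the trace with coherent states, following Combescure--Ralston--Robert \cite{CRR}, and pass to the limit by Hepp's argument \cite{He}. Wave packet parametrices with Hessians integrable along the flow are due to Marzuola--Metcalfe--Tataru \cite{MMT}, and ones with slowly decaying kernels appear in \cite{CNR}. Expansions in momentum jumps are familiar for potentials that are Fourier transforms of measures; see \cite{ABH} for a trace formula of that kind. Lemma~\ref{lem:speed} is a velocity bound of a standard type, cf.\ \cite{HSS}.

The difficulty at a glancing orbit is that the error in the wave packet approximation is only slightly small in norm, whereas taking a trace costs $h^{-n}$. We therefore write the exact propagator as a superposition of classical flows with jumps. We arrange the jumps so that nearly all the resulting return maps are close to the linearized one in Lipschitz norm. Nondegeneracy then bounds the trace for each map separately, without losing a power of $h$.

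\section*{Outline}

Section~\ref{sec:prop} localizes traces to closed branching orbits. Section~\ref{sec:poincare} treats the linearized flow. Section~\ref{sec:short} describes the propagator near transversal and glancing contacts. Theorem~\ref{thm:poisson} is proved in Section~\ref{sec:poisson} and Theorem~\ref{thm:trace} in Section~\ref{sec:trace}. The appendices evaluate a Gaussian integral and prove Proposition~\ref{prop:example}.

\section{Propagation of singularities}\label{sec:prop}

We use the standard semiclassical calculus \cite{Zw} on half-densities. Fix $E$, and put $U(t)=e^{-itP/h}$ and $\beta_0=\min(\alpha-1,1)$. Operator bounds are in $L^2$. The trace norm of $\chi(P)$ is $O(h^{-n})$. Since
\begin{equation}\label{average}
\chi(P)U(t)=\frac1{2\pi}\int\hat\chi(u)\,U(t-hu)\,du,
\end{equation}
bounds for a cut off $U(t)$ that are locally uniform in $t$ pass to $\chi(P)U(t)$.

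\subsection{Cutoffs}
In a collar of $Y$ we use only Fermi charts, so that transition maps have the form $(x_1,x')\mapsto(\pm x_1,F(x'))$. A \emph{tangential} symbol is a smooth compactly supported function of $(x,\xi')$ in the collar. An \emph{interior} symbol is an element of $\Cc(T^*(X\setminus Y))$. Let $\cB$ be the algebra spanned by these two classes and $C^\infty(X)$, and let $\cS=\cB+\Cc(T^*X)$. In charts, these symbols are bounded with all derivatives. Fix a linear quantization with $\Op(1)=I$ that makes real symbols symmetric and lets tangential symbols act at fixed $x_1$.

Let $\dot\Sigma_E$ be $\Sigma_E$ with $\pm\xi_1$ identified over $Y$, with the quotient metric. Its points are separated by $\cB$, and branching orbits are uniformly Lipschitz curves in it. Distances between orbits refer to the supremum metric in $\dot\Sigma_E$.

\begin{lemma}\label{lem:speed}
For each real $a\in\cB$ there is a constant $C_a$ with the following property. Let $M$ be a product of elements of $\Op(\cS)$ and of operators $\chi_j(P)U(t_j)$, where $\chi_j\in\Cc((E-1,E+1))$ and $\sum|t_j|\le t$. If $b,b'\in\cS$ and $\inf_{\supp b'}a-\sup_{\supp b}a>C_at$, then $\Op(b')M\Op(b)=O(h^\infty)$.
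\end{lemma}

\begin{proof}
Let $A=\Op(a)$. Near $Y$ it acts only in $x'$, and $V$ is smooth in $x'$ uniformly in $x_1$. Hence $\ad_A^kP=O(h^k):H_h^2\to L^2$. By the Helffer--Sj\"ostrand formula, $\ad_A^kB=O(h^k)$ for $B=f(P)$, $f\in\Cc$. The same holds for $B\in\Op(\cS)$. For $\lambda=\kappa\log(1/h)$ with $\kappa$ fixed, Taylor's formula to high order gives
\[
e^{\lambda A}Be^{-\lambda A}=B+\lambda[A,B]+O(h^2\lambda^2).
\]
Take $f$ real with $f(s)=s$ on $[E-1,E+1]$. Then $\|e^{\lambda A}e^{-itf(P)/h}e^{-\lambda A}\|\le e^{C_a\lambda|t|}$ for small $h$, with $C_a$ independent of $\kappa$. Consequently
$\|1_{A\ge s'}M1_{A\le s}\|\le Ch^{\kappa(s'-s-C_at)}$.
If $s>\sup_{\supp b}a$, then $1_{A>s}\Op(b)=O(h^\infty)$ by the functional calculus, and similarly for $b'$. Since $\kappa$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $c_0=\beta_0/8$.
\begin{enumerate}
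\item[(a)] If $b\in\cS$ vanishes near $p^{-1}(\supp\chi)$, then $\Op(b)\chi(P)=O(h^{c_0})$.
\item[(b)] There is a constant $C$ such that the following holds for small $\tau>0$. If $b,b'\in\Cc(T^*X)$ are supported within $2\tau^2$ of $z,z'\in\Sigma_E$, then $\Op(b')U(t)\Op(b)=O(h^{c_0})$ for $t$ near $\tau$, unless, in a chart,
\begin{equation}\label{euler}
|z'-z-\tau H_p(z)|\le C\tau^{1+\beta_0}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Mollify $V$ at scale $h^{1/4}$, obtaining $V^\flat$, $p^\flat$ and $P^\flat$. Then $\chi(P)-\chi(P^\flat)=O(h^{1/4})$, and (a) follows from the $S_{1/4}$ calculus.

For (b), let $\eta=C'\tau^{\beta_0}$. Take a smooth decreasing $F$ equal to $1$ on $(-\infty,\eta\tau]$ and to $0$ on $[2\eta\tau,\infty)$, and put $F_t(w)=F(|w-z-tH_p(z)|-\eta t)$. Since $H_p$ is $\beta_0$-H\"older, $(\pa_t+H_{p^\flat})F_t\ge0$ for $C'$ large and $h$ small. By Schur's test,
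\[
h^{-1}\|[V-V^\flat,\Op(F_t)]\|\le C\|\nabla(V-V^\flat)\|_\infty\le Ch^{\beta_0/4}.
\]
Let $u(t)=U(t)\Op(b)u_0$ with $\|u_0\|=1$. The sharp G\aa rding inequality in $S_{1/4}$ gives
$\pa_t\ang{\Op(1-F_t)u,u}\le Ch^{\beta_0/4}$.
This pairing is $O(h^\infty)$ at $t=0$. If \eqref{euler} fails, then $F_t=0$ near $\supp b'$ for $t$ near $\tau$. A second use of G\aa rding's inequality gives $\|\Op(b')u(t)\|^2\le Ch^{\beta_0/4}$.
\end{proof}

\subsection{Words}
Fix $T>0$. Let $\Gamma_K$ be the set of parametrized closed branching orbits with energy $E$, period $T$, and at most $K$ reflections. It is compact: pass to a subsequence along which the reflection times converge, and apply Arzel\`a--Ascoli between them.

A \emph{word} is a sequence $\bb=(b_j)_{j\in\ZZ/J}$ in $\cB$. An orbit $\gamma$ of period $T$ \emph{fits} $\bb$ if $\gamma(jT/J)\in\supp b_j$ for all $j$. We consider the traces
\begin{equation}\label{word}
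\Tr_\bb=\Tr\big(U_J\Op(b_{J-1})\cdots U_2\Op(b_1)U_1\Op(b_0)\big),\qquad U_j=\chi_j(P)U(\tau_j).
\end{equation}
Estimates on $\Tr_\bb$ are always meant for $\chi_j$ supported sufficiently near $E$, and uniformly for $\tau_j$ sufficiently near $T/J$.

\begin{proposition}\label{prop:nofit}
For every $M$ there is $K_0=K_0(M,n,\alpha)$ such that $\Tr_\bb=O(h^M)$ whenever $K\ge K_0$ and no orbit in $\Gamma_K$ fits $\bb$.
\end{proposition}

\begin{proof}
Let $L$ be large and $\tau=T/(JL)$. Write $1=\pi_\infty+\sum_a\pi_a$, where $\pi_a\in\Cc(T^*X)$ is supported within $\tau^2$ of a point $z_a\in\Sigma_E$, and $\pi_\infty=0$ near $\Sigma_E$. Split each $U_j$ into $L$ factors of the form $\chi(P)U(\tau_j/L)$, with cutoffs supported so near $E$ that Lemma~\ref{lem:gain}(a) applies to $\pi_\infty$. Insert the partition after each factor. The resulting terms are indexed by cyclic sequences $(a_i)$.

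Call a link $(a_i,a_{i+1})$ \emph{bad} if one entry is $\infty$ or if \eqref{euler} fails for $z_{a_i},z_{a_{i+1}}$. By Lemma~\ref{lem:gain}, each bad link yields a factor $O(h^{c_0})$, and each factor is counted at most twice. So the terms with more than $K$ bad links have trace $O(h^M)$ once $K\geq K_0(M,n,\alpha)$.

For large $L$, we claim that Lemma~\ref{lem:speed} applies to a portion of duration at most $T/2$ of each remaining term, which makes that term $O(h^\infty)$. Otherwise, choose a counterexample for each $L$ in a sequence tending to infinity. Along a subsequence the times of the bad links converge. Between them, \eqref{euler} says that the points $z_{a_i}$ form approximate Euler polygons. These subconverge to a periodic curve $\gamma$ in $\Sigma_E$ that solves $\dot\gamma=H_p$ with at most $K$ jumps.

Since Lemma~\ref{lem:speed} does not apply, $a\circ\gamma$ is Lipschitz for every real $a\in\cB$. Hence all jumps are reflections, and $\gamma\in\Gamma_K$. If $\gamma(jT/J)\notin\supp b_j$, choose $a\in\cB$ equal to $1$ near that point and to $0$ on $\supp b_j$. For large $L$, Lemma~\ref{lem:speed} then applies between $b_j$ and the next $\pi_{a_i}$ with $a_i\ne\infty$, which was excluded. So $\gamma$ fits $\bb$, a contradiction.
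\end{proof}

\section{The Poincar\'e map}\label{sec:poincare}

\subsection{Glancing contacts for $\alpha<2$}
Write $y=(x',\xi')$, and let $q_0(y)$ and $q_1(y)$ be the restrictions of $q$ and $\pa_{x_1}q$ to $x_1=0$. Both are smooth. The \emph{order} of a glancing point is the least $m\ge2$ with $H_{q_0}^{m-2}q_1\neq0$ there, or $\infty$ if there is none.

Consider a trajectory on an interval $I$ of length $\ell\le1$, and put $s=s(I)=\sup_I|x_1|$. Let $y_0(t)$ be the integral curve of $H_{q_0}$ that agrees with $y(t)$ at some point of $I$. Then $y-y_0=O(s)$, so
\begin{equation}\label{ddot}
\ddot x_1=-2q_1(y_0(t))+O(s^{\alpha-1})\quad\text{on }I.
\end{equation}

\begin{lemma}\label{lem:contact}
Let $1<\alpha<2$.
\begin{enumerate}
\item[(a)] Suppose that $m(2-\alpha)<1$ and that $H_{q_0}^{m-2}q_1\ne0$ on the closure of a bounded open set $\cO$. If $0<a<1/m$, then all trajectories satisfy
\[
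\int_I1_\cO(y(t))\,|x_1(t)|^{-a}\,dt\le C|I|^{1-ma},\qquad |I|\le1 .
\]
\item[(b)] A closed branching orbit is linearizable if and only if the order $m$ of each of its glancing contacts satisfies $m(2-\alpha)<1$. It then meets $Y$ finitely many times per period.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $I$ is short and that $y$ stays close to $\cO$. By \eqref{ddot}, there is a polynomial $\pi$ of degree $m$, with leading coefficient bounded away from zero, such that $|x_1-\pi|\le C(\ell^{m+1}+\ell^2s^{\alpha-1})$ on $I$. We have $\sup_I|\pi|\ge c\ell^m$ and $2+m(\alpha-1)>m+1$. It follows that $s\ge c'\ell^m$, and then that $|x_1-\pi|\le C\ell s$.

Fix a small $\lambda$ and suppose $C\ell\le\lambda$. By the Remez inequality, $\{t\in I:|\pi|\le2\lambda s\}$ is a finite union of intervals $I_j$ of total length at most $C_m\lambda^{1/m}\ell$. Each $I_j$ has an endpoint where $|\pi|=2\lambda s$, so $s(I_j)\ge\lambda s$. Off these intervals, $|x_1|\ge\lambda s$. The same applies to every subinterval of $I$. Hence, for $\delta>0$, the finite number
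\[
D=\sup_{I'\subset I}\frac{(s(I')+\delta)^a}{|I'|}\int_{I'}(|x_1|+\delta)^{-a}\,dt
\]
satisfies $D\le\lambda^{-a}+C_m\lambda^{1/m-a}D$. For small $\lambda$ this gives $D\le2\lambda^{-a}$. Let $\delta\to0$ and use $s\ge c'\ell^m$.

(b) Sufficiency follows from (a), since transversal contacts give convergent integrals. Conversely, let there be a glancing contact of order at least $k$ at $t=0$. On $[-\ell,\ell]$, \eqref{ddot} gives $s\le C(\ell^k+\ell^2s^{\alpha-1})$, so $s\le C(\ell^k+\ell^{2/(2-\alpha)})$. Integrability of $|x_1|^{\alpha-2}$ then forces $k(2-\alpha)<1$. For an order $m$ with this property, \eqref{ddot} now gives $x_1=ct^m+O(|t|^{m+1})$ with $c\neq0$. So all contacts are isolated.
\end{proof}

\subsection{Linearization and the Morse index}
Let $\gamma$ be linearizable. Between reflections, the equation $\dot Z=DH_p(\gamma(t))Z$ has integrable coefficients and is solved by $H_p(\gamma(t))$. Near a transversal contact we can use $x_1$ as the parameter, and Hamilton's equations are then smooth in the unknowns. So the transmitted and reflected flows there are smooth between points off $Y$.

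Composing the linearizations gives a symplectic matrix $A$ at $\gamma(0)$. It fixes $v=H_p(\gamma(0))$ and $dp$. We define $\cP_\gamma$ as the induced map on $\ker dp/\RR v$. If $\gamma$ is nondegenerate and $\mathsf H$ is a hyperplane transversal to $v$, then
\begin{equation}\label{inj}
\RR\times\mathsf H\ni(\vartheta,Z)\longmapsto\big((A-I)Z+\vartheta v,\ dp(Z)\big)\quad\text{is injective.}
\end{equation}

Cut $\gamma$ at times $t_0<\dots<t_k=t_0+T$ that are not reflection times, and fix a chart at each $\gamma(t_l)$. Let $A_l$ be the linearization from $t_l$ to $t_{l+1}$ and $\tau_l=t_{l+1}-t_l$. In a single chart, as $\tau_l\to0$,
\begin{equation}\label{blocks}
A_l=\begin{pmatrix}R+o(1)&\mathsf B_l\\ O(1)&R+o(1)\end{pmatrix},\qquad \mathsf B_l=2\tau_lRg^{-1}+o(\tau_l).
\end{equation}
Here $R=\operatorname{diag}(-1,1,\dots,1)$ if the piece contains a reflection, and $R=I$ otherwise. Write $Z=(X,\Xi)$. For a fine subdivision, the relation $Z'=A_lZ+\vartheta H_p(\gamma(t_{l+1}))$ therefore has a quadratic generating function $\cQ_l(\vartheta,X,X')$, with
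\[
d\cQ_l=\Xi'\,dX'-\Xi\,dX-dp(Z)\,d\vartheta .
\]
We define $\sigma_\gamma$ as the number of negative eigenvalues of
\begin{equation}\label{Q}
\cQ(\vartheta,X_0,\dots,X_{k-1})=\sum_l\cQ_l(\vartheta\tau_l/T,X_l,X_{l+1}),\qquad X_k=X_0.
\end{equation}
The quadratic terms produced by changing charts cancel in this sum. If a point is inserted, the form is positive in the new variable by \eqref{blocks}, and eliminating that variable restores the old form. So $\sigma_\gamma$ does not depend on the subdivision.

The form $\cQ$ is the second variation of $\int(\frac14|\dot x|^2-V+E)\,dt$ on broken trajectories with free period. It is thus Morse's finite-dimensional reduction of the periodic variational problem whose index appears in \cite{WYZ,WYZ2}.

\section{Short-time propagators}\label{sec:short}

\subsection{Transversal contacts}
Fix a transversal contact point. Let $\mathcal N$ be a small neighborhood of this point and its mirror image.

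\begin{proposition}\label{prop:trans}
There are $\tau_*>0$ and $0<\nu<1/2$ with the following property. Let $b,b'\in\Cc(\mathcal N)$ each be supported in one open quadrant of the $(x_1,\xi_1)$ plane. Put $k=1$ if $\xi_1$ has opposite signs on their supports, and $k=0$ otherwise. For $0\le t\le\tau_*$, the kernel of $\Op(b')U(t)\Op(b)$ is, modulo an operator of norm $O(h^\infty)$,
\[
h^{k\alpha}(2\pi h)^{-n}\int e^{i(\varphi(t,x,\zeta)-\tilde x\cdot\zeta)/h}a(t,x,\zeta;h)\,d\zeta .
\]
Here $\varphi$ is the action generating the flow with $k$ reflections, and
\[
a=\rc^k\,b'(x,\pa_x\varphi)\,b(\pa_\zeta\varphi,\zeta)\,|\det\pa_x\pa_\zeta\varphi|^{1/2}\mod h^\nu S_\nu .
\]
\end{proposition}

\begin{proof}
If $b$ is outgoing, this is the smooth WKB construction. So suppose $x_1<0<\xi_1$ on $\supp b$. It suffices to solve the equation modulo $O(h^\infty)$ with data $e^{ix\cdot\zeta/h}b_h(x,\zeta)$, where $b_h$ is the full symbol of $\Op(b)$; Duhamel's formula then identifies the result with the true solution.

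Let $\nu=\beta_0/(4\alpha+8)$ and $\delta=h^{1-\nu}$. Take $\psi\in\Cc((-1,1))$ equal to $1$ near $0$, and put
\[
W=\psi(x_1/\delta)(V-V_0),\qquad Q=hD_t+P-W.
\]
The potential $V-W$ is smooth. Its $x_1$-derivative of order $1+j$ is $O(\delta^{\beta_0-j})$ for $j\ge1$.

\emph{WKB solutions for $Q$.} Let $\varphi_+$ solve the eikonal equation of $Q$ with initial value $x\cdot\zeta$. Let $\varphi_-$ be the solution with the same restriction $\varphi_0$ to $x_1=0$ and the opposite normal derivative there. By \eqref{blocks}, which holds uniformly in $\delta$, there are no caustics for small $\tau_*$. Let $\pa'$ denote derivatives in $(t,x',\zeta)$, and regard the eikonal equation as an evolution in $x_1$. Near the rays from $\supp b$ we find that $\varphi_\pm$ and their first two $x_1$-derivatives are bounded, and that $\pa_{x_1}^{2+j}\varphi_\pm=O(\delta^{\beta_0-j})$ for $j\geq1$. These bounds persist under $\pa'$. Away from $Y$, the phases differ from those of the potential $V$ by $O(\delta^{1+\alpha})=O(h^{3/2})$ in $C^\infty$.

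Let $\cA$ be the class of amplitudes with $|\pa_{x_1}^j\pa'^{\,\iota}a|\le C\delta^{-j}h^{-\nu|\iota|}$. The transport equations have the form $\pa_{x_1}a+\mathbf c\cdot\pa'a+ca=G$. If $G$ and the data on a plane $x_1=s$ lie in $\cA$, then $a\in\cA$. The equation and its $x_1$-derivative give
\[
\pa_{x_1}a\in h^{-\nu}\cA,\qquad h\Delta a\in h^\nu\cA,\qquad\text{and}\quad h\Delta a\in h^{\beta_0/2}\cA\ \text{ if }G=0.
\]
So the WKB series is asymptotic. It gives solutions $e^{i\varphi_\pm/h}a$ of $Qu=O(h^\infty)$ with prescribed data in $\cA$, and $a$ agrees with its first term modulo $h^{\beta_0/2}\cA$. Away from $Y$ the amplitudes lie in $S_\nu$.

\emph{Correcting for $W$.} Let $\cF_\kappa$ consist of the functions $e^{i\varphi_0/h}F$ with $F$ supported in $|x_1|\le\delta$, near the rays, and $|\pa'^{\,\iota}F|\le Ch^{\kappa-\nu|\iota|}$. Multiplication by $e^{\pm i(\varphi_+-\varphi_0)/h}$ or $e^{\pm i(\varphi_--\varphi_0)/h}$ preserves this class. Put $\xi_1=\pa_{x_1}\varphi_+|_{x_1=0}$.

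For $f\in\cF_\kappa$, let $G_s$ be the continuous function which on $\pm(x_1-s)\ge0$ is the WKB solution with phase $\varphi_\pm$ and value $\frac i{2h\xi_1}f$ at $x_1=s$. The jump of $-h^2\pa_{x_1}G_s$ at $x_1=s$ is $f$ modulo $\cF_{\kappa+1-\nu}$. Hence $u=\int G_s\,ds$ satisfies $Qu-f\in\cF_{\kappa+1-\nu}+O(h^\infty)$, and $Wu\in\cF_{\kappa-\nu+\alpha(1-\nu)}$. Therefore
\[
(Q+W)u-f\in\cF_{\kappa+1/2}+O(h^\infty).
\]
For $\pm x_1\ge\delta$, the function $u$ has phase $\varphi_\pm$ and amplitude in $h^{\kappa-\nu}\cA$. It is outgoing, so it vanishes at $t=0$.

Start with the WKB solution $u_0=e^{i\varphi_+/h}a_0$ of $Q$ with the given initial data, and iterate this correction. The first source is $-Wu_0\in\cF_{\alpha(1-\nu)}$. The first correction has size $h^{\alpha-\nu(\alpha+1)}$, and all later ones are $O(h^{\alpha+\nu})$. This settles $k=0$.

For $k=1$ we may ignore relative errors $h^{\beta_0/2}$ in the first correction. We therefore keep only the first WKB term and move its data from $x_1=s$ to $x_1=0$. We also freeze $V_\pm$ and $a_0$ at $x_1=0$, and replace $\varphi_+-\varphi_-$ by $2\xi_1s$. The reflected amplitude then solves the homogeneous transport equation with value on $Y$
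\[
-\frac{ia_0}{2h\xi_1}\int\psi(s/\delta)\,(V_+s_+^\alpha+V_-s_-^\alpha)\,e^{2i\xi_1s/h}\,ds=h^\alpha\rc\,a_0+O(h^\infty).
\]
Here we used $\delta/h=h^{-\nu}$ and $\int s_\pm^\alpha e^{i\lambda s}ds=\Gamma(\alpha+1)e^{\pm i\pi(\alpha+1)/2}\lambda^{-\alpha-1}$ for $\lambda>0$. Finally, transport preserves the density $|a|^2dx$ and the argument of $a$, and the incident and reflected normal speeds agree. This gives the stated amplitude.
\end{proof}

\subsection{Wave packets}
From now on $\ep=h^{1/2}$. For $z=(x,\xi)\in\RR^{2n}$ put
\[
(\cW_zu)(\tilde x)=\ep^{-n/2}e^{i\xi\cdot(\tilde x-x)/h}u\big((\tilde x-x)/\ep\big),\qquad
\phi_z=\cW_z\phi,\qquad \phi(X)=\pi^{-n/4}e^{-|X|^2/2}.
\]
We write $\phi^1_Z$ and $\Op_1$ for packets and Weyl quantization with $h=1$. Recall that
\[
u=(2\pi h)^{-n}\int\ang{u,\phi_z}\phi_z\,dz,\qquad |\ang{\phi_z,\phi_w}|=e^{-|z-w|^2/4h}.
\]

\begin{definition}
Let $(\Omega,\mu)$ be a finite measure space. An operator $B$ is \emph{carried by} the maps $(\kappa_\omega)_{\omega\in\Omega}$ if, uniformly in $z$,
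\[
B\phi_z=\int_\Omega c(z,\omega)\,\phi_{\kappa_\omega(z)}\,d\mu(\omega)+O_{L^2}(h^\infty),\qquad |c|\le1 .
\]
We put $D_\omega=\{z:c(z,\omega)\ne0\}$.
\end{definition}

A product of operators is carried by the composed maps, with the product measure.

By integration by parts, a compactly microlocalized Fourier integral operator with amplitude in $S_\nu$, $\nu<1/2$, and canonical transformation $\kappa$ is carried by $z\mapsto\kappa(z)+\ep\Theta$. The measure is $C_M\ang\Theta^{-M}d\Theta$, for any $M$. We call $\Theta$ a \emph{jump}. We may take $D_\omega$ inside any fixed neighborhood of the microsupport. The same holds for $\Op(b)$, $b\in\cS$, and for a tangential cutoff followed by a change of Fermi chart, since that change is linear in $x_1$.

\subsection{Glancing contacts}
A \emph{model} is a real symbol on $\RR^{2n}$ that either lies in $\Cc$ or has the form
\begin{equation}\label{model}
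p=\xi_1^2+W_0+W_+\,(x_1)_+^\alpha+W_-\,(x_1)_-^\alpha,\qquad W_0,W_\pm\in\Cc(\RR^{2n-1}_{x,\xi'}).
\end{equation}
Its operator is $\Op^w(p)+h^2c(x)$, where $c\in\Cc$ accounts for the lower order term of the Laplacian. In this subsection $p$, $P$, $U$ and the flow $\Phi_t$ refer to a model.

For $\alpha<2$ we use \eqref{model} only near a glancing point of order $m$ with $m(2-\alpha)<1$. Note that this forces $\alpha>3/2$. We then take $\cO$ as in Lemma~\ref{lem:contact}(a), and require a cutoff $\psi_0(y)\in\Cc(\cO;[0,1])$ equal to $1$ near $\supp W_\pm$. We call these models \emph{H\"older}, and all others \emph{Lipschitz}. Set
\[
\Lambda_\delta(z)=1+\psi_0(y)(x_1^2+\delta^2)^{(\alpha-2)/2}\quad\text{for H\"older models and }0\le\delta<1,
\]
and $\Lambda_\delta=1$ in all other cases. Let $\Theta_*$ be the $\xi_1$ component of $\Theta\in\RR^{2n}$, let $\Theta''$ be the remaining components, and put
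\[
G(\Theta)=\ang{\Theta_*}^{-1-\alpha}\ang{\Theta''}^{-2n-2}.
\]
This density has finite moments of every order below $\min(\alpha,2)$. Finally, let $\sL_z$ be the quantization by $\Op_1$ of the linear form $dp(z)$, and define $\cR_z$ by
\begin{equation}\label{taylor}
\cW_z^*P\cW_z=p(z)+\ep\sL_z+h\cR_z .
\end{equation}

\begin{lemma}\label{lem:rem}
For $u$ in a bounded set of Schwartz functions, $|\ang{\cR_zu,\phi^1_\Theta}|\le C\Lambda_\ep(z)G(\Theta)$.
\end{lemma}

\begin{proof}
The smooth part of $p$ contributes a bounded family of Schwartz functions. So does the term with $W_+$, except for $\Op_1(W_+(z+\ep Z))(ku)$, where
\[
k(X_1)=\ep^{\alpha-2}\big[(a+X_1)_+^\alpha-a_+^\alpha-\alpha a_+^{\alpha-1}X_1\big],\qquad a=x_1/\ep .
\]
Write $s_+^\alpha=k_1(s)+k_2(s)$, with $k_1$ compactly supported and $k_2$ a smooth symbol of order $\alpha$. Since $\hat k_1(\lambda)=O(\ang\lambda^{-1-\alpha})$, the packet coefficients of $k_1(a+X_1)u$ are $O(\ang a^{-\infty}\ang{\Theta_*}^{-1-\alpha}\ang{\Theta''}^{-\infty})$. The rest of the bracket is smooth, with all derivatives $O(\ang a^{\alpha-2}\ang{X_1}^C)$. So the coefficients of $ku$ are
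\[
O\big((|x_1|+\ep)^{\alpha-2}\ang{\Theta_*}^{-1-\alpha}\ang{\Theta''}^{-\infty}\big).
\]
The operator $\Op_1(W_+(z+\ep Z))$ preserves this bound. It gains $O(h^\infty\ang{(x,\xi')}^{-\infty})$ when $z$ is away from $\supp W_+$. The term with $W_-$ is identical.
\end{proof}

For a H\"older model, choose $\beta>0$ with $2-\alpha+\beta<1/m$, and put $\Lambda^*=1+1_\cO(y)|x_1|^{\alpha-2-\beta}$. For $|\theta|\le\delta<1$ and $x_1\neq0$, considering separately $|\theta|\le|x_1|/2$ and $|\theta|>|x_1|/2$ gives
\begin{equation}\label{Hp}
\begin{gathered}
|H_p(z+\theta)-H_p(z)|\le C\delta\Lambda_\delta(z),\\
|H_p(z+\theta)-H_p(z)-DH_p(z)\theta|\le C|\theta|^{1+\beta}\Lambda^*(z).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:contact}(a), the supremum $\eta_*(\tau)$ of $\int_{-\tau}^\tau\Lambda^*\,dt$ over all trajectories tends to $0$ with $\tau$. Gronwall's inequality then shows that the flow is unique and $C^1$. Moreover, for $|t|\le\tau\le1$,
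\begin{equation}\label{flow}
\|D\Phi_t-I\|\le C\eta_*(\tau),\qquad \|D\Phi_t(z+\theta)-D\Phi_t(z)\|\le C\eta_*(\tau)\min(1,|\theta|)^\beta .
\end{equation}

Now let $\gamma|_{[0,\tau_0]}$ be an arc of a linearizable orbit that is a trajectory of a model, and let $A$ be its linearization. Let $0=t_0<\dots<t_k=\tau_0+O(r)$ have gaps at most $2r$. Let $b_l\in\cB$ be supported within $Cr$ of $\gamma(t_l)$; for \eqref{model}, this distance is measured only in $(x,\xi')$. Put
\[
B=\Op(b_k)U(t_k-t_{k-1})\cdots\Op(b_1)U(t_1)\Op(b_0).
\]
The next proposition is the main estimate. Call a jump \emph{large} if $\ang\Theta>\ep^{-1/2}$.

\begin{proposition}\label{prop:jumps}
Let $\eta>0$. In the H\"older case, let $\tau_0$ be sufficiently small. If $r$ and then $h$ are small, $B$ is carried by maps $\kappa_\omega$ with the following properties.
\begin{enumerate}
\item[(a)] The space $(\Omega,\mu)$ does not depend on $h$ or on the values of the $t_l$. There is $\sn\in L^1(\mu)$, $\sn\ge1$, with $|\kappa_\omega(z)-\Phi_{t_k}(z)|\le C\ep\,\sn(\omega)$.
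\item[(b)] Outside an exceptional set of measure $O(\ep^{2n+1})$,
\begin{equation}\label{twopoint}
|\kappa_\omega(z)-\kappa_\omega(\tilde z)-A(z-\tilde z)|\le\eta|z-\tilde z|,\qquad z,\tilde z\in D_\omega .
\end{equation}
The flow $\Phi_{t_k}$ satisfies the same estimate within $C\sqrt r$ of $\gamma(0)$.
\item[(c)] In the Lipschitz case, if $\omega$ is not exceptional and has no large jump, then $D_\omega$ lies within $C\sqrt r$ of $\gamma(0)$.
\end{enumerate}
These properties persist if a fixed number of jumps with density $CG$ are added at the ends.
\end{proposition}

\begin{proof}
Let $S(t)=\int_0^t(\xi\,dx-p\,dt)$ along a trajectory $z(t)$. Differentiation gives
\begin{equation}\label{moving}
ih\pa_t\big(e^{iS/h}\cW_{z(t)}\big)=e^{iS/h}\cW_{z(t)}\big(p(z(t))+\ep\sL_{z(t)}\big).
\end{equation}
By \eqref{taylor}, Lemma~\ref{lem:rem} and Duhamel's formula,
\begin{equation}\label{duhamel}
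U(t)\phi_z=e^{iS/h}\phi_{\Phi_tz}+\int_0^t\!\!\int c(s,z,\Theta)\,U(t-s)\phi_{\Phi_sz+\ep\Theta}\,d\Theta\,ds,
\quad |c|\le C\Lambda_\ep(\Phi_sz)G(\Theta).
\end{equation}
Iterate this identity. The remainder tends to zero, by time ordering in the Lipschitz case and because $\eta_*(2\tau_0)$ is small in the H\"older case. Thus $B\phi_z$ is a superposition of packets at the endpoints of paths which follow the flow and make finitely many jumps $\ep\Theta_i$. Each cutoff adds one jump at a fixed time.

We put $\sn=1+\sum\ang{\Theta_i}$. The displacement bound in (a) holds because $\Phi_t$ is Lipschitz. It remains to choose the parameters $\omega$ so that their measure does not depend on $z$. In both cases below, the jumps will have a finite first moment, and the mass of the paths with $j$ jumps will decay exponentially in $j$. Then $\sn\in L^1(\mu)$. We call $\omega$ exceptional if it has more than $\log^2h$ jumps or more than $4n+1$ large jumps. Each large jump costs $O(\ep^{1/2})$ by Markov's inequality, so the exceptional set has measure $O(\ep^{2n+1})$. Outside it, the jumps that are not large have total displacement $o(1)$.

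\emph{Lipschitz models.} Let $\omega$ list the ordered jump times in $[0,2\tau_0]$ and the jumps, with measure $CG(\Theta)\,ds\,d\Theta$ for each jump from \eqref{duhamel}. The coefficient is set to zero if a time is out of range.

Let $\omega$ be nonexceptional and $z\in D_\omega$. Consider a time interval of length $\sqrt r$ without large jumps. On it, $\xi_1$ varies by $O(\sqrt r)$, both along the path and along $\gamma$. At the times $t_l$ their $x_1$ coordinates differ by $O(r)$. Since $\dot x_1=2\xi_1$, the path is within $C\sqrt r$ of $\gamma$ on this interval, in all variables. (For a model in $\Cc$ the cutoffs give this directly.) This proves (c). It also shows that the path is within $C\sqrt r$ of $\gamma$ outside a set of times of measure $O(\sqrt r)$.

The difference $\Delta(t)$ of two such paths with the same $\omega$ is continuous. It satisfies
\[
|\dot\Delta-DH_p(\gamma(t))\Delta|\le o_r(t)|\Delta| .
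\]
Here $o_r$ is bounded, because $H_p$ is Lipschitz. Also $\int o_r\,dt\to0$ as $r\to0$, uniformly in $\omega$, because $H_p$ is $C^1$ near $\gamma(t)$ for almost every $t$. Gronwall's inequality gives (b).

\emph{H\"older models.} Here the rate $\Lambda_\ep(\Phi_sz)$ depends on $z$, and we remove this dependence by changing time. Put $\kappa_{s,\theta}(z)=\Phi_{-s}(\Phi_sz+\theta)$. The endpoint of a path is obtained by applying the maps $\kappa_{s_i,\ep\Theta_i}$ successively, and then $\Phi_{t_k}$.

For a jump $\Theta$ let $\theta=\ep\Theta$ and $\delta=\ep\ang\Theta$. Then $\Lambda_\ep\le C\ang\Theta^{2-\alpha}\Lambda_\delta$. At the current point $z$, replace the jump time $s$ by
\[
\sigma=\int_0^s\Lambda_\delta(\Phi_{s'}z)\,ds'\in[0,\sigma_0],\qquad\sigma_0=C\eta_*(2\tau_0).
\]
Since $\Lambda_\delta\ge1$, the inverse $s=s(\sigma,z)\le\sigma_0$ is defined for all $\sigma\in[0,\sigma_0]$ and all $z$. We use the parameters $(\sigma,\Theta)$, with measure $C\ang\Theta^{2-\alpha}G(\Theta)\,d\sigma\,d\Theta$. The coefficient is set to zero if the times are out of range or out of order. This measure has mass $O(\sigma_0)$, less than $1/2$ for small $\tau_0$. Its first moment is finite because $3-\alpha<\alpha$.

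We must estimate the derivative of $z\mapsto\kappa_{s(\sigma,z),\theta}(z)$. Put $\eta_1=\eta_*(\sigma_0)$. By \eqref{flow}, $\|D_z\kappa_{s,\theta}-I\|\le C\eta_1\min(1,\delta)^\beta$. If $\delta\ge1$, then $s=\sigma$ and there is no other term. If $\delta<1$, then \eqref{Hp} gives
\[
|\pa_s\kappa_{s,\theta}|\le C|H_p(\Phi_sz)-H_p(\Phi_sz+\theta)|\le C\delta\Lambda_\delta(\Phi_sz),
\]
while
\[
|\nabla_zs|\le\frac C{\Lambda_\delta(\Phi_sz)}\int_0^s|\nabla\Lambda_\delta|(\Phi_{s'}z)\,ds' .
\]
Since $\delta|\nabla\Lambda_\delta|\le C\delta^\beta\Lambda^*$, the product of these two quantities is at most $C\eta_1\delta^\beta$.

Each jump map therefore differs from the identity by a map with Lipschitz constant at most $C\eta_1\min(1,\delta)^\beta$. For nonexceptional $\omega$, these constants sum to at most $C(4n+1)\eta_1+C\ep^{\beta/2}\log^2h$. Both $D\Phi_{t_k}$ and $A$ are $I+O(\eta_1)$, and $\eta_1\to0$ with $\tau_0$. This proves (b).
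\end{proof}

\subsection{The limit at the scale of a packet}
Put $\cU(t)=e^{it(E-P)/h}$ and $\cE=(P-E)/\ep$, so that $\cU(t+\ep\vartheta)=e^{-i\vartheta\cE}\cU(t)$. For a short piece of $\gamma$ as in \eqref{blocks}, from $z$ to $z'$, let $\cM_l$ be the unitary operator with kernel $(2\pi i)^{-n/2}|\det\mathsf B_l|^{-1/2}e^{i\cQ_l(0,X,X')}$. The function $\cQ_l$ solves the Hamilton--Jacobi equation of the linear form $dp(z')$. Hence
\begin{equation}\label{kernel}
e^{-i\vartheta\sL_{z'}}\cM_l\quad\text{has kernel}\quad(2\pi i)^{-n/2}|\det\mathsf B_l|^{-1/2}e^{i\cQ_l(\vartheta,X,X')}.
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that this piece is a trajectory of a model, and put $k=0$; or suppose that it is covered by Proposition~\ref{prop:trans}, with $k$ reflections. Then, strongly as $h\to0$,
\[
h^{-k\alpha}e^{-\frac ih\int\xi\,dx}\,\cW_{z'}^*\Op(b')\,\cU(\tau_l+\ep\vartheta)\Op(b)\cW_z\longrightarrow\rc^k\,b'(z')b(z)\,e^{-i\vartheta\sL_{z'}}\cM_l .
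\]
\end{lemma}

\begin{proof}
The conjugated cutoffs converge to their values at $z$ and $z'$. By \eqref{taylor}, $\cW_{z'}^*\cE\cW_{z'}\to\sL_{z'}$ on Schwartz functions, so the unitary groups converge.

For a model, \eqref{moving} shows that the conjugated propagator has generator $\cR_{\gamma(t)}$. For almost every $t$, this converges on Schwartz functions to $\Op_1(\frac12\nabla^2p(\gamma(t))Z\cdot Z)$. By Lemma~\ref{lem:rem}, the convergence is dominated by the integrable function $C\Lambda_0(\gamma(t))$. The evolution of the limiting quadratic Hamiltonian preserves the Schwartz space, so Duhamel's formula gives strong convergence to it.

In Proposition~\ref{prop:trans}, we instead expand the phase to second order in $(t,x,\zeta)$. In either case the limit at $\vartheta=0$ is the stated scalar times the operator with kernel
\[
(2\pi)^{-n}\int e^{i(\varphi_2(X',\zeta)-X\cdot\zeta)}|\det\pa_{X'}\pa_\zeta\varphi_2|^{1/2}\,d\zeta,
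\]
where the quadratic form $\varphi_2$ generates $A_l$. By \eqref{blocks}, $\pa_\zeta^2\varphi_2=-2\tau_lg^{-1}+o(\tau_l)$ is negative definite, so this operator is $\cM_l$. A change of chart acts in the limit by a linear substitution and a quadratic phase, and preserves the form \eqref{kernel}.
\end{proof}

\section{Microlocal partitions and the Poisson relation}\label{sec:poisson}

We return to $X$. A \emph{window} of $\gamma\in\Gamma_K$ is a short closed time interval around a transversal contact, on which $\gamma$ stays in the neighborhood $\mathcal N$ of Proposition~\ref{prop:trans}. For each $\gamma\in\Gamma_K$, choose finitely many disjoint windows, including one around each reflection, and a number $r_\gamma>0$. We take $r_\gamma$ so small that any orbit within $r_\gamma$ of $\gamma$ has exactly one contact in each window, of the same kind as that of $\gamma$, and has $|\xi_1|\ge c_\gamma>0$ there.

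For a given $J$, a \emph{small cutoff} is a tangential symbol whose support has diameter at most $(T/J)^2$ in $(x,\xi')$, or an interior symbol supported in a ball of at most that diameter lying over $X\setminus Y$. A word $\bb$ is \emph{adapted} to $\gamma$ if:
\begin{itemize}
\item some orbit in $\Gamma_K$ fits $\bb$, and all such orbits are within $r_\gamma$ of $\gamma$;
\item each $b_j$ is a small cutoff or $1$, and no two consecutive entries are $1$;
\item if $jT/J$ lies in a window, then $b_j$ is interior or $1$.
\end{itemize}

\begin{lemma}\label{lem:partition}
There is a finite set $\Gamma'\subset\Gamma_K$ such that, for all large $J$, the tensor $1\otimes\dots\otimes1$ is a finite sum of terms $\pm b_0\otimes\dots\otimes b_{J-1}$. Each of these words is either fitted by no orbit in $\Gamma_K$ or adapted to some $\gamma\in\Gamma'$.
\end{lemma}

\begin{proof}
Choose $\Gamma'$ so that the balls of radius $r_\gamma/2$ cover $\Gamma_K$. Let $c=\frac12\min_{\Gamma'}c_\gamma$ and $\tau=T/J$. Cover $\Sigma_E$ by the interiors of the sets where finitely many small cutoffs $\psi_a$ equal $1$. Take the tangential ones centered over $Y$, and list them first. Put $b_a=\psi_a\prod_{a'<a}(1-\psi_{a'})$ and $b_\infty=\prod_a(1-\psi_a)$. These sum to $1$, and $b_\infty=0$ near $\Sigma_E$.

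Call $b_a$ \emph{steep} if it is tangential and $E-q\ge c^2$ on its support. Let $b_*$ be the sum of the steep cutoffs. Expand $1\otimes\dots\otimes1$ using $b_*$ and the other members of the partition.

Suppose that an orbit $\tilde\gamma$ fits a term, and choose $\gamma\in\Gamma'$ within $r_\gamma/2$ of it. An orbit in $\supp b_*$ is at distance at least $c\tau$ from $Y$ one step later. So no two consecutive entries are $b_*$. Inside the windows of $\gamma$, replace $b_*$ by $1$ minus the sum of the members that are not steep. Outside them, replace it by the sum of the steep ones. Expand again.

Any orbit fitting a resulting word passes through the unchanged small cutoffs. It is therefore within $C\tau$ of $\tilde\gamma$, and so within $r_\gamma$ of $\gamma$. In the windows it has $|\xi_1|\ge2c$, so every tangential cutoff that it meets there is steep. No steep cutoffs remain in the windows, so the word is adapted.
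\end{proof}

\begin{lemma}\label{lem:crude}
If $J$ is large and $\bb$ is adapted to $\gamma$, then $\Tr_\bb=O(h^{\alpha N_\gamma-n})$.
\end{lemma}

\begin{proof}
Delete the entries equal to $1$, merging the adjacent propagators. In the window of each reflection there are two consecutive interior cutoffs on which $\xi_1$ has opposite signs. By Proposition~\ref{prop:trans} and \eqref{average}, the step between them is $O(h^\alpha)$. Estimate one other factor in trace norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
By a partition of unity in energy, we may assume that $\chi$ is supported as near to a given $E$ as we like. Take $K$ from Proposition~\ref{prop:nofit} with $M=(N+1)\alpha$. The trace is \eqref{word} for the word $(1,\dots,1)$, with $\tau_j=t/J$, $\chi_1=\chi$, and the other $\chi_j$ equal to $1$ on $\supp\chi$. Every orbit in $\Gamma_K$ has at least $N+1$ reflections. Expand by Lemma~\ref{lem:partition}, and apply Proposition~\ref{prop:nofit} or Lemma~\ref{lem:crude} to each word.
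\end{proof}

\section{The trace formula}\label{sec:trace}

\subsection{Reduction of the trace}
By Taylor expanding $\chi$ at $E$, which replaces $\hat\rho$ by its derivatives times powers of $h$, we may assume that $\chi=1$ near $E$. By a partition of unity in $t$, we may assume that $\hat\rho$ is supported as near as we like to a given point $T$ of its original support.

Fix $f\in\Cc(\RR)$ equal to $1$ near $0$, and define
\[
I(\bb)=\frac1{2\pi}\int\hat\rho(t)\,\Tr\prod_{j\in\ZZ/J}\big[f(\cE)\,\cU(t/J)\Op(b_j)\big]\,dt ,
\]
with the factors ordered as in \eqref{word}. Since $\rho$ decays rapidly,
\begin{equation}\label{total}
I(1,\dots,1)=\Tr\big(\rho((E-P)/h)f(\cE)^J\big)=g_\rho(E,h)+O(h^\infty).
\end{equation}
We also have
\begin{equation}\label{average2}
f(\cE)\,\cU(\tau)=\frac1{2\pi}\int_{|u|\le\ep^{-1/2}}\hat f(u)\,\cU(\tau-\ep u)\,du+O(h^\infty),
\end{equation}
and any fixed energy cutoff equal to $1$ near $E$ may be inserted here. Hence the bounds of Proposition~\ref{prop:nofit} and Lemma~\ref{lem:crude} hold for $I(\bb)$.

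\subsection{The trace near one orbit}
For a nondegenerate linearizable $\gamma\in\Gamma_K$ define the multilinear expression
\[
I_\gamma(\bb)=\frac{\hat\rho(T)}{2\pi}\,e^{\frac ih\oint_\gamma\xi\,dx}\,\frac{i^{-\sigma_\gamma}\prod_j\rc_j}{|\det(I-\cP_\gamma)|^{1/2}}\int_0^{T_\gamma^\sharp}\prod_{j}b_j\big(\gamma(s+jT/J)\big)\,ds .
\]

\begin{proposition}\label{prop:local}
The windows and the number $r=r_\gamma$ can be chosen so that the following holds.
\begin{enumerate}
\item[(a)] A closed branching orbit of energy $E$ with $N_\gamma$ reflections is a translate of $\gamma$ if its period is within $r$ of $T$ and it stays within $r$ of $\gamma$ for one period.
\item[(b)] If $J$ is large, $\bb$ is adapted to $\gamma$, and $\hat\rho$ is supported near $T$, then
\[
I(\bb)=h^{\alpha N_\gamma}\big(I_\gamma(\bb)+o(1)\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to models.} Choose a base point of $\gamma$ off $Y$, unless $\gamma$ lies entirely over $Y$. In that case $\alpha>2$ and all its points are glancing. Call the base point $\gamma(0)$. Fix $\eta>0$, small in terms of the injective map \eqref{inj}.

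Cut $\gamma$ into finitely many arcs, each in a chart. Put a window around each reflection. If $\alpha<2$, put one also around every other transversal contact, and put an arc with a H\"older model around each glancing contact. There are finitely many of these by Lemma~\ref{lem:contact}. Cover the rest by arcs with Lipschitz models. Two arcs meeting over $Y$ both use Fermi charts, and the two arcs meeting at the base point use the same model. We shall take the H\"older arcs short, then $r$ small, and then $J$ large, with $2T/J<r$. Move the ends of the arcs, including the base point, to the nearest times $jT/J$ with $b_j\ne1$, and renumber so that the base point has $j=0$.

On a model arc we may replace $P$ by the model operator $\tilde P$, modulo $O(h^\infty)$. To see this, take $\psi\in\cB$ equal to $1$ near the arc and supported where the symbols agree. Then $P\Op(\psi)-\Op(\psi)\tilde P$ is microlocally trivial near the arc. The Helffer--Sj\"ostrand formula and the commutator bounds in the proof of Lemma~\ref{lem:speed} give
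\[
\chi(P)\Op(b_j)=\Op(\psi)\chi(\tilde P)\Op(b_j)+O(h^\infty).
\]
Duhamel's formula and Lemma~\ref{lem:speed}, which holds for $\tilde P$ with the same proof, extend this identity to $\chi(P)U(\tau)$ for $|\tau|\le3T/J$.

\emph{Step 2: a pointwise bound.} Let $\cT(t)$ be $h^{-\alpha N_\gamma}$ times the product in $I(\bb)$, multiplied on the left by a slightly larger cutoff equal to $1$ near $\supp b_0$. This extra factor changes the trace by $O(h^\infty)$. By Proposition~\ref{prop:trans}, $\cT(t)$ is uniformly bounded, and
\begin{equation}\label{traceint}
h^{-\alpha N_\gamma}I(\bb)=\frac1{2\pi(2\pi h)^n}\iint\hat\rho(t)\ang{\cT(t)\phi_z,\phi_z}\,dz\,dt+O(h^\infty).
\end{equation}

Put $e(z)=(p(z)-E)/(\ep\ang{\xi_1})$, using the model at the base point. Then $\ep e$ is Lipschitz. By \eqref{taylor} and Lemma~\ref{lem:rem},
\[
(e(z)+i)\phi_z=\ang{\xi_1}^{-1}\cE\phi_z+\int c(z,\Theta)\,\phi_{z+\ep\Theta}\,G(\Theta)\,d\Theta,\qquad |c|\le C.
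\]
In $\ang{\cT(t)\phi_z,\phi_z}$, apply the two outer cutoffs to the two packets, expand in packets, and use this identity on both sides. We gain a factor $\ang{e(z)}^{-2}$. The cost is two more jumps at each end, while the operators $\cE$ are absorbed by the adjacent factors $f(\cE)$.

Now apply \eqref{average2}, and include the variables $u$ in $\omega$ and their sizes in $\sn$. Use Proposition~\ref{prop:jumps} on the model arcs. The windows, after division by $h^\alpha$ for each reflection, are Fourier integral operators by Proposition~\ref{prop:trans}. Their canonical transformations are smooth, and so satisfy \eqref{twopoint} when $r$ is small. The same holds for the changes of chart. Composing, we obtain
\begin{equation}\label{envelope}
|\ang{\cT(t)\phi_z,\phi_z}|\le C\ang{e(z)}^{-2}\int_\Omega1_{D_{t,\omega}}(z)\,e^{-|\kappa_{t,\omega}(z)-z|^2/4h}\,d\mu(\omega),
\end{equation}
up to a term with integral $O(h^\infty)$. On $D_{t,\omega}$ the variables $(x,\xi')$ are within $Cr$ of those of $\gamma(0)$.

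Outside an exceptional set of measure $O(\ep^{2n+1})$, the map $\kappa_{t,\omega}$ satisfies \eqref{twopoint} with the monodromy matrix $A$ and the $\eta$ fixed above. Here we use that the number of H\"older arcs, and the norms of the linearized flow along $\gamma$, do not grow when these arcs are shortened. Let $\Phi_t$ denote the branch of the flow that reflects where $\gamma$ does. Within $C\sqrt r$ of $\gamma(0)$ it satisfies \eqref{twopoint} too, and
\begin{equation}\label{displace}
|\kappa_{t,\omega}(z)-\Phi_t(z)|\le C\ep\,\sn(\omega),\qquad z\in D_{t,\omega}.
\end{equation}

\emph{Step 3: concentration.} Since $\ang{e(z)}^{-2}\le C\ang{\xi_1}^{-2}$ on $D_{t,\omega}$, exceptional $\omega$ contribute $O(\ep)$ to \eqref{traceint}. We discard them.

Next consider $|z-\gamma(0)|\ge C_1\sqrt r$, with $C_1$ large. This region occurs only if $\gamma$ lies over $Y$. In it $p-E\ge\xi_1^2/2$, so $\ang e^{-2}\le C\ep^2\ang{\xi_1}^{-2}$. By Proposition~\ref{prop:jumps}(c), only those $\omega$ with a large jump contribute, and they have measure $o(1)$. By nondegeneracy, $A-I$ is injective on some plane of dimension $2n-2$. By \eqref{twopoint}, integrating the Gaussian along translates of this plane gives $O(\ep^{2n-2})$. So this region contributes $o(1)$.

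In the remaining region write $z=\gamma(s)+w$ with $w\in\mathsf H$. For fixed $s$, put
\[
\Psi(t,w)=\big(\Phi_t(z)-z,\ p(z)-E\big).
\]
Then $\Psi(T,0)=0$. By \eqref{twopoint}, \eqref{inj} and the continuity of $H_p$,
\begin{equation}\label{expand}
|\Psi(t,w)-\Psi(\tilde t,\tilde w)|\ge c\big(|t-\tilde t|+|w-\tilde w|\big).
\end{equation}
This proves (a): an orbit as in (a) has all its reflections in the windows, so it follows $\Phi_t$ and gives a zero of $\Psi$.

Fix $s$ and $\omega$. For $(k,j)\in\ZZ^{2n}\times\ZZ$, let $C_{k,j}$ be the set of $(t,w)$ such that $z\in D_{t,\omega}$ and
\[
\big(\kappa_{t,\omega}(z)-z,\ p(z)-E\big)\in\ep(k,j)+[0,\ep)^{2n+1}.
\]
For fixed $t$, its slice has diameter $O(\ep)$, by \eqref{twopoint} and \eqref{inj}. By \eqref{displace} and \eqref{expand}, $t$ ranges over an interval of length $O(\ep\sn)$. Thus
\[
|C_{k,j}|\le C\ep^{2n}\sn,\qquad |t-T|+|w|\le C\ep(\sn+|k|+|j|)\quad\text{on }C_{k,j}.
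\]
By \eqref{envelope}, the part of \eqref{traceint} with $|t-T|+|w|\ge R\ep$ is therefore at most
\[
o(1)+C\int_\Omega\sn(\omega)\sum_{\sn(\omega)+|k|+|j|\ge R/C}\ang j^{-2}e^{-c|k|^2}\,d\mu(\omega).
\]
The integral does not depend on $h$. It tends to $0$ as $R\to\infty$, because $\sn\in L^1(\mu)$.

\emph{Step 4: the limit.} Substitute $t=T+\ep\vartheta$ and $w=\ep Z$. The Jacobian $\ep^{2n}$ cancels $h^{-n}$. The remaining measure is $ds\,d\vartheta\,dZ$, where $dZ$ is the quotient measure on $\RR^{2n}/\RR H_p(\gamma(s))$. The integrand is bounded. By Step 3, we may pass to the limit under the integral sign.

Apply Lemma~\ref{lem:limit} and \eqref{average2} to each step along $\gamma(s+\cdot)$. The operators $\cM_l$ intertwine the operators $\sL$ at the two ends of their pieces. With $\cM$ their product and $\sL=\sL_{\gamma(s)}$, we get
\[
e^{-\frac ih\oint_\gamma\xi\,dx}\ang{\cT(t)\phi_z,\phi_z}\longrightarrow
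\prod_j\rc_j\prod_jb_j\big(\gamma(s+jT/J)\big)\ \ang{e^{-i\vartheta\sL}f(\sL)^J\cM\phi_Z^1,\phi_Z^1}.
\]
(If the translate misses a cutoff, the first cutoff missed makes the limit zero.) Lemma~\ref{lem:gauss} evaluates the integral in $(\vartheta,Z)$. Since $\bb$ is adapted, only $s$ near $0$ modulo $T_\gamma^\sharp$ contribute to $I_\gamma(\bb)$. This proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace}}
Consider the orbits with $N$ reflections and period in the original support of $\hat\rho$. A limit of such orbits has at most $N$ reflections, hence exactly $N$, so they form a compact set. By Proposition~\ref{prop:local}(a), they are isolated up to translation, and therefore finite in number. After localizing $\hat\rho$, only those of period $T$ remain. Let $I_0$ be the sum of their expressions $I_\gamma$.

Take $K\ge N$ from Proposition~\ref{prop:nofit} with $M>\alpha N$. If $\gamma\in\Gamma_K$ has $N_\gamma\le N+n/\alpha$, choose its windows and $r_\gamma$ by Proposition~\ref{prop:local}. For the other orbits, choose them as in Section~\ref{sec:poisson}. We claim that every word in Lemma~\ref{lem:partition} satisfies
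\[
I(\bb)=h^{\alpha N}\big(I_0(\bb)+o(1)\big).
\]
If no orbit fits $\bb$, then $I_0(\bb)=0$ and Proposition~\ref{prop:nofit} applies. If $\bb$ is adapted to $\gamma$ with $N_\gamma>N$, then every orbit fitting it has more than $N$ reflections, so again $I_0(\bb)=0$. In this case $I(\bb)=o(h^{\alpha N})$, by Proposition~\ref{prop:local}(b) if $N_\gamma\le N+n/\alpha$ and by Lemma~\ref{lem:crude} otherwise. Finally, if $N_\gamma=N$, then $I_0(\bb)=I_\gamma(\bb)$ by Proposition~\ref{prop:local}(a), and part (b) gives the claim.

Summing over the words and using \eqref{total}, we find $g_\rho=h^{\alpha N}(I_0(1,\dots,1)+o(1))$. This is the asserted formula. \qed

\appendix

\section{A Gaussian integral}

\begin{lemma}\label{lem:gauss}
Let $\gamma$ be nondegenerate, $\cM=\cM_{k-1}\cdots\cM_0$, $\sL=\sL_{\gamma(t_0)}$ and $v=H_p(\gamma(t_0))$. If $F\in\Cc(\RR)$ and $F(0)=1$, then
\[
(2\pi)^{-n}\int_{\RR^{2n}/\RR v}\int_\RR\ang{e^{-i\vartheta\sL}F(\sL)\cM\phi_Z^1,\phi_Z^1}\,d\vartheta\,dZ=\frac{i^{-\sigma_\gamma}}{|\det(I-\cP_\gamma)|^{1/2}} .
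\]
\end{lemma}

\begin{proof}
The inner integral is the expectation of $\int e^{-i\vartheta\sL}\cM\,d\vartheta=2\pi\delta(\sL)\cM$. It is thus the convolution of the Weyl symbol $a$ of this operator with a Gaussian of mass one.

Choose linear symplectic coordinates $(u,e,Z')$ with $v=\pa_u$ and $dp=de$. Since $\cM$ commutes with $\sL$, we have $a=2\pi\delta(e)m(Z')$, where $m$ is the Weyl symbol of a unitary quantization of $\cP_\gamma$. We use the standard character formula (see \cite{MW} and \cite[Chapter~3]{CR}): when $I-\cP_\gamma$ is invertible, the Fourier transform of $m$ is a Gaussian of constant modulus $(2\pi)^{n-1}|\det(I-\cP_\gamma)|^{-1/2}$. So the left side is the oscillatory integral $(2\pi)^{-n}\int_{\RR^{2n}/\RR v}a$, and it has the stated modulus.

To find its argument, write $e^{-i\vartheta\sL}\cM$ as the product of the operators \eqref{kernel}, with parameters $\vartheta\tau_l/T$. Integrating a Weyl symbol in momentum restricts the kernel to the diagonal. Hence $\int a$ is a positive multiple of $e^{-i\pi nk/4}\int e^{i\cQ}$, with $\cQ$ as in \eqref{Q}, integrated modulo translation along the orbit.

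The null vectors of $\cQ$ correspond to solutions of $(A-I)Z+\vartheta v=0$, $dp(Z)=0$. By \eqref{inj}, they are exactly these translations. The quotient has dimension $nk$, so the argument is that of $e^{-i\pi nk/4}e^{i\pi(nk-2\sigma_\gamma)/4}=i^{-\sigma_\gamma}$.
\end{proof}

\section{An orbit in the hypersurface}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $V(x)=x_+^2+4x_-^2$, let $\lambda_j$ be the eigenvalues of $-\pa_x^2+V$ on $\RR$, and put $\sZ(t)=\sum_je^{-it\lambda_j}$. By scaling, $-h^2\pa_x^2+V$ has eigenvalues $h\lambda_j$. At energy $1$, with $h=1/\lambda$, its smoothed density is $\sum_j\rho(\lambda-\lambda_j)$, whose Fourier transform is $\hat\rho\,\sZ$. The shortest closed branching orbit of positive energy is the half oscillation in $x\le0$. It has period $t_0=\pi/4$ and one reflection. By Theorem~\ref{thm:poisson}, $\sZ$ is smooth on $(0,t_0)$.

For $0<T<t_0$, consider $V(x)$ on $\RR\times\RR/T\ZZ$ at energy $E=1/4$. The only closed branching orbits with period near $T$ are the two orientations of $Y=\{x=0\}$. By separation of variables, $g_\rho$ is, modulo $O(h^\infty)$, the smoothed density of the free circle with $\hat\rho$ replaced by $\hat\rho\,\sZ$. This gives the stated asymptotics with $\sZ=\sZ(T)$ and $\oint\xi\,dx=T/2$.

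Suppose that $\sZ(T)$ had the form $i^{-\sigma}c$, $c>0$, for every $T\in(0,t_0)$. By continuity, $\sZ$ would then be real throughout $(0,t_0)$ or imaginary throughout.

Apply Theorem~\ref{thm:trace} on the line, at the period $t_0$. The coefficient $\rc$ is real and nonzero. The Morse index is $1$. Indeed, for $x=\sum a_k\sin(k\pi s/t)$ the action is $t+\frac t2\sum a_k^2(k^2\pi^2/4t^2-4)$. At the orbit, its Hessian has signature $(1,1)$ in $(t,a_1)$ and is positive in the other variables. So, if $\hat\rho=1$ near $t_0$ and has small support,
\[
\sum_j\rho(\lambda-\lambda_j)=-\frac{i\rc\,t_0}{2\pi}\,\lambda^{-2}e^{i\lambda t_0}(1+o(1)),\qquad\lambda\to+\infty .
\]
Taking the Fourier transform shows that $\sZ$ is continuous at $t_0$, with
\[
\sZ(t)-\sZ(t_0)=\frac{\rc\,t_0}{2\pi}\,(t-t_0)\log|t-t_0|\,(1+o(1)).
\]
Hence $\sZ$ is not imaginary throughout $(0,t_0)$.

If it were real there, then $\sZ(t)-\sZ(-t)$, restricted to $(-t_0,t_0)$, would be supported at $0$. For $\hat\rho$ supported in that interval, $\sum_j(\rho(\lambda-\lambda_j)-\rho(\lambda+\lambda_j))$ would then be a polynomial. Take $\hat\rho(0)=1$. By Weyl's law, the means of this function over $[0,L]$ and $[-L,0]$ tend to finite nonzero limits of opposite signs. No polynomial does this, so some $T\in(0,t_0)$ has the required property.
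\end{proof}

\end{document}
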